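\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\F{{\mathcal F}}
\def\dist{{\rm dist}}

\title[Sewing the bilinear iterated Fourier integral]{A sewing proof of the variational estimates for the bilinear iterated Fourier integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the variation norm bounds of Do, Muscalu and Thiele for the bilinear iterated Fourier integral, for all finite exponents in their range. The bounds are deduced from the linear variation norm Carleson theorem by an elementary sewing estimate, which controls the truncated bilinear integral by its failure to be additive in the truncation interval. The deduction uses no wave packets, outer measures or interpolation, and it assumes no bound for any bilinear singular integral. The original statement also allows an input in $L^\infty$; we show that this endpoint is false.
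\end{abstract}

\maketitle

\section{Introduction}

For Schwartz functions $f_1,f_2$ on $\R$ and an open interval $J$, let
\[
B_J(x):=\iint_{\xi_1,\xi_2\in J,\ \xi_1<\xi_2}\widehat f_1(\xi_1)\widehat f_2(\xi_2)e^{ix(\xi_1+\xi_2)}\,d\xi_1d\xi_2 .
\]
Up to constants, $B_\R$ is the sum of the product $f_1f_2$ and the bilinear Hilbert transform of Lacey and Thiele \cite{lt1997,lt1999}. The supremum of $|B_J|$ over left half-lines is the bi-Carleson operator of Muscalu, Tao and Thiele \cite{mtt2006}. Both are controlled by
\[
T_r(f_1,f_2)(x):=\sup_{\mathcal J}\Big(\sum_{J\in\mathcal J}|B_J(x)|^{r/2}\Big)^{2/r},
\]
where $\mathcal J$ runs over the finite families of disjoint bounded open intervals. We give a new proof of the following theorem of Do, Muscalu and Thiele \cite[Theorem 1.1]{dmt2016}.

\begin{theorem}\label{t.main}
Let $r>2$ and $1/p_3=1/p_1+1/p_2$, where
\begin{equation}\label{e.range}
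\max\Big(1,\frac{2r}{3r-4}\Big)<p_1,p_2<\infty,\qquad p_3>\max\Big(\frac23,\frac{r'}2\Big).
\end{equation}
Then $\|T_r(f_1,f_2)\|_{p_3}\lesssim\|f_1\|_{p_1}\|f_2\|_{p_2}$.
\end{theorem}

The statement in \cite{dmt2016} also permits one of $p_1,p_2$ to be infinite. The estimate is false in those cases, as we show in Appendix~\ref{s.endpoint}. Theorem~\ref{t.main} covers every other case of that statement.

The proof in \cite{dmt2016} splits the triangular symbol according to its singularities and discretizes the pieces into four kinds of model operators. The product model is bounded by the variation norm Carleson theorem. Each of the others needs a time-frequency analysis of its own, carried out with outer measures \cite{dt2015}, variational paraproduct estimates \cite{dmt2012} and restricted weak-type interpolation. Of all this we keep only the linear theorem. Write
\[
S_Jf(x):=\int_J\widehat f(\xi)e^{ix\xi}\,d\xi,\qquad V_rf(x):=\sup_{\mathcal J}\Big(\sum_{J\in\mathcal J}|S_Jf(x)|^r\Big)^{1/r}.
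\]

\begin{theorem}[Oberlin, Seeger, Tao, Thiele, Wright {\cite[Theorem 1.2]{osttw}}]\label{t.osttw}
If $r>2$ and $r'<p<\infty$, then $\|V_rf\|_p\lesssim\|f\|_p$.
\end{theorem}

This is the only result we quote. Some input of this kind is unavoidable, since $(V_rf)^2=2T_r(f,f)$ and so Theorem~\ref{t.main} contains Theorem~\ref{t.osttw} for $p>\max(4/3,r')$. The bilinear part of the problem is settled from scratch below. In particular, the Lacey--Thiele and bi-Carleson bounds for finite exponents come out as consequences of Theorem~\ref{t.osttw}.

Our model is the sewing lemma of rough path theory \cite{lyons,gubinelli}, which controls an almost additive function of intervals by its defect of additivity. It requires the defect to have finite $s$-variation for some $s<1$, whereas here $s>1$. L\^e's stochastic sewing lemma \cite{le} uses martingale orthogonality to move the threshold from $1$ to $2$. Theorem~\ref{t.sewing} below is an analogue for Fourier integrals.

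The tools have their own history. Counting jumps by stopping times goes back to proofs of L\'epingle's inequality \cite{bourgain,jsw}, and was applied to iterated integrals in \cite{dmt2012,kz,fz}. We use the Rademacher--Menshov argument in its square variation form \cite{lewko}; Lyons and Yang \cite{ly} applied it to the area process of an orthogonal series, with a logarithmic condition on the coefficients. The final step is a good-$\lambda$ inequality in the manner of Burkholder and Gundy \cite{bg}. Our random intervals are related in spirit to the random grids of \cite{ntv}. Fragkos and Krause \cite{fk} recently gave a different stopping time argument without wave packets, for the linear Carleson operator. Theorem~\ref{t.sewing} and the construction of Section~\ref{s.decomp} appear to be new.

\section{Outline of the proof}\label{s.outline}

By density in the Schwartz space and Fatou's lemma, we may assume that $\widehat f_1,\widehat f_2\in C_c^\infty(\R)$. These functions are fixed from now on. For $a<b<c$ we have Chen's relation
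\begin{equation}\label{e.chen}
B_{(a,c)}-B_{(a,b)}-B_{(b,c)}=S_{(a,b)}f_1\cdot S_{(b,c)}f_2 .
\end{equation}
Let $D_J(x)$ be the supremum of the modulus of \eqref{e.chen} at $x$ over all $a<b<c$ with $(a,c)\subset J$. For $\lambda>0$ define two counting functions:
\begin{itemize}
\item $N_\lambda(x)$ is the largest number of disjoint bounded $J$ with $|B_J(x)|>\lambda$;
\item $M_\lambda(x)$ is the largest number of disjoint bounded $J$ with $D_J(x)>\lambda$.
\end{itemize}
Given $1<s<2$, put
\[
F:=\sum_{\lambda\in2^\Z}\lambda^sN_\lambda,\qquad G:=\sum_{\lambda\in2^\Z}\lambda^sM_\lambda .
\]
All of these functions are lower semicontinuous. Our main estimate is the following.

\begin{theorem}[Sewing estimate]\label{t.sewing}
Let $1<s<2$ and $1<1/p+1/s<2$. Then
\[
\|F^{1/s}\|_p\lesssim_{p,s}\|G^{1/s}\|_p .
\]
\end{theorem}

\subsection{Reduction to the sewing estimate}

\begin{proof}[Proof of Theorem~\ref{t.main}]
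Let $\theta_j=\min(1/2,1-1/p_j)$ for $j=1,2$, and
\[
\theta:=\theta_1+\theta_2=\min\Big(1,\ \frac32-\frac1{p_1},\ \frac32-\frac1{p_2},\ 2-\frac1{p_3}\Big).
\]
The hypotheses give $\theta>\max(2/r,1/2)$. Since $p_j$ is finite, $\theta_j+1/p_j>1/2$, so that $\theta>1-1/p_3$ as well. Choose $s$ with
\[
\max(2/r,\ 1/2,\ 1-1/p_3)<1/s<\theta .
\]
Then $s$ and $p=p_3$ satisfy the hypotheses of Theorem~\ref{t.sewing}. Next choose $r_1,r_2$ with $0<1/r_j<\theta_j$ and $1/\sigma:=1/r_1+1/r_2>1/s$. Thus $r_j>2$ and $p_j>r_j'$.

Let $V=V_{r_1}f_1\cdot V_{r_2}f_2$. By \eqref{e.chen} and H\"older's inequality for sums, $M_\lambda\le(V/\lambda)^\sigma$. In particular $M_\lambda=0$ when $\lambda>V$, and summing over $\lambda$ gives $G\lesssim V^s$. On the other hand, $r/2>s$ and $|b|^s\le2^s\sum_{\lambda\in 2^\Z,\,\lambda<|b|}\lambda^s$, so $T_r(f_1,f_2)\le2F^{1/s}$. Theorems~\ref{t.sewing} and~\ref{t.osttw} now yield
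\[
\|T_r(f_1,f_2)\|_{p_3}\lesssim\|V\|_{p_3}\le\|V_{r_1}f_1\|_{p_1}\|V_{r_2}f_2\|_{p_2}\lesssim\|f_1\|_{p_1}\|f_2\|_{p_2}.\qedhere
\]
\end{proof}

The idea behind Theorem~\ref{t.sewing} is as follows. Cut the frequency axis into about $N_\lambda$ blocks on each of which $B$ is at most $\lambda$. Different blocks give functions with disjoint spectra, so it should take about $R^2$ blocks to produce a jump of size $R\lambda$, unless the defect is responsible. This suggests that on average $N_{R\lambda}$ is at most about $R^{-2}N_\lambda$ plus a defect term. Summing in $\lambda$ bounds $F$ by $R^{s-2}F$ plus a multiple of $G$, and the first term can be absorbed because $s<2$.

The difficulty is that the blocks depend on $x$. In Section~\ref{s.decomp} we choose them while revealing a random point $x$ one scale at a time. In Section~\ref{s.orth} we show that this preserves the orthogonality of nonadjacent blocks up to a negligible error. Section~\ref{s.proof} carries out the absorption.

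\subsection{Notational conventions}
Frequency intervals $J,\alpha,\beta,\omega$ are open and spatial intervals $I$ are closed. We write $CI$ for the concentric dilate of $I$, and $u_+=\max(u,0)$. The notation $A\lesssim A'$ means $A\le CA'$, where $C$ may depend on the exponents and on the parameters $m$ and $\epsilon$ below, but not on $K$, $R$ or $\lambda$. It depends on $f_1,f_2$ only in Lemma~\ref{l.apriori} and its proof. Finally,
\[
B_J^*(x):=\sup\{|B_{J'}(x)|:\ J'\subset J\}.
\]
Since $\widehat f_1,\widehat f_2$ have compact support, it makes no difference whether $J'$ is required to be bounded.

\section{Two pointwise estimates}

The first estimate says that $B_J^*$ is roughly constant at scale $1/|J|$.

\begin{lemma}\label{l.stable}
For bounded $J$ and all $x,y$ we have $B_J^*(y)\le(1+|J||x-y|)^2B_J^*(x)$.
\end{lemma}

\begin{proof}
Let $(a,b)\subset J$ and $h=y-x$. For $a<\xi_1<\xi_2<b$ write
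\[
e^{ih\xi_1}=e^{iha}+\int_a^{\xi_1}ihe^{ihu}\,du,\qquad e^{ih\xi_2}=e^{ihb}-\int_{\xi_2}^bihe^{ihv}\,dv .
\]
By Fubini's theorem, $B_{(a,b)}(y)=\iint_{u<v}B_{(u,v)}(x)\,d\nu_1(u)\,d\nu_2(v)$, where $\nu_1,\nu_2$ are complex measures on $[a,b]$ of total variation $1+(b-a)|h|$.
\end{proof}

The second is needed only to know that certain quantities are finite.

\begin{lemma}\label{l.apriori}
With constants depending on $f_1,f_2$, we have $N_\lambda(x)\lesssim\lambda^{-1/2}$ and $F(x)\lesssim(1+|x|)^{1-2s}$. Hence $F^{1/s}\in L^p$ if $1/p+1/s<2$.
\end{lemma}

\begin{proof}
If $\widehat f_1,\widehat f_2$ are supported in $[-\Lambda,\Lambda]$, then $|B_J|\lesssim|J\cap[-\Lambda,\Lambda]|^2$. This gives the first bound. For $|x|\ge1$, integration by parts gives
\[
S_{(a,\xi)}f_1(x)=\frac{\widehat f_1(\xi)e^{ix\xi}-\widehat f_1(a)e^{ixa}}{ix}+O(x^{-2}).
\]
Insert this in $B_{(a,b)}(x)=\int_a^bS_{(a,\xi)}f_1(x)\widehat f_2(\xi)e^{ix\xi}\,d\xi$ and integrate the main terms by parts. We get $|B_J(x)|\lesssim(1+|x|)^{-2}$ uniformly in $J$. So only $\lambda\lesssim(1+|x|)^{-2}$ contribute to $F(x)$, each by at most $C\lambda^{s-1/2}$.
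\end{proof}

\section{Decomposition of the frequency axis}\label{s.decomp}

Throughout this section and the next, we fix $K\ge1$, the interval $I=[-K/2,K/2]$, a point $z\in7I$, a nonempty compact set $E\subset I$, and $\lambda>0$. Put $\kappa=(30K)^{-2}$.

\subsection{Random spatial intervals}
Let $U_1,U_2,\dots$ be independent and uniformly distributed on $[-1,1]$, and let $\F_k$ be the $\sigma$-algebra generated by $U_1,\dots,U_k$. For $k\ge0$ define
\[
X_k:=K\sum_{j=1}^k2^{-j}U_j,\qquad I_k:=[X_k-2^{-k}K,\ X_k+2^{-k}K].
\]
The intervals $2I=I_0\supset I_1\supset\cdots$ shrink to a point $X$, and we set $I_\infty=\{X\}$. Let
\[
\tau:=\sup\{k\ge 0:\ I_k\cap E\ne\emptyset\}.
\]
Then $\{\tau\ge k\}\in\F_k$, and $\tau=\infty$ exactly when $X\in E$. The interval $I_\tau$ always contains $X$ and a point of $E$.

The density $\rho$ of $X/K$ is the classical Fabius--Rvachev bump function. It is even and supported in $[-1,1]$. It is smooth because the characteristic function $\prod_{j\ge1}\sin(2^{-j}\eta)/(2^{-j}\eta)$ decays faster than any power. Conditioning on $U_1$ gives $\rho(y)=\int_{2y-1}^{2y+1}\rho$, whence
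\begin{equation}\label{e.rho}
\rho\le1\ \text{ on }\R,\qquad\rho\ge1/2\ \text{ on }[-1/2,1/2].
\end{equation}
Given $\F_k$, the point $X$ has density $\rho_k(y)=2^kK^{-1}\rho(2^k(y-X_k)/K)$. This function is supported in $I_k$, and its derivatives satisfy
\begin{equation}\label{e.rhok}
\|\rho_k^{(m)}\|_1\lesssim_m(2^k/K)^m .
\end{equation}

\subsection{Construction of the blocks}
We define open sets $O_0\supset O_1\supset\cdots$ of frequencies, with $O_k$ determined by $\F_k$.

\underline{The initial set.} Let $\mu=\lambda/(28K)^2$ and $c_0=-\infty$. As long as $B^*_{(c_{i-1},\infty)}(z)>\mu$, use continuity to choose $c_i>c_{i-1}$ with $B^*_{(c_{i-1},c_i)}(z)=\mu$. Since $\mu>\kappa\lambda$, this stops with a set $\Xi_0=\{c_1,\dots,c_{n_0}\}$, where
\begin{equation}\label{e.n0}
n_0\le N_{\kappa\lambda}(z).
\end{equation}
We have $|y-z|\le9K/2$ for $y\in I_0$, so Lemma~\ref{l.stable} gives
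\begin{equation}\label{e.initial}
B_J^*(y)\le\lambda\qquad\text{if }J\cap\Xi_0=\emptyset,\ |J|\le6,\ y\in I_0 .
\end{equation}
Components of $\R\setminus\Xi_0$ of length less than $1$ are called \emph{short gaps}. Let $O_0$ be the union of the other components.

\underline{Step $k\ge1$.} Call $c$ \emph{deep} at step $k$ if $(c-2^k,c+2^k)\subset O_{k-1}$. We obtain $O_k$ from $O_{k-1}$ by removing deep points as follows.
\begin{itemize}
\item Suppose $k\le\tau$. For each deep $c\in2^k\Z$, let $J(c)$ be the component of $O_{k-1}\cap(c-5\cdot2^k,c+5\cdot2^k)$ containing $c$. Remove $c$ if $B^*_{J(c)}(y)>\lambda$ for some $y\in I_k$. Points removed in this way are called \emph{cuts}.
\item Suppose $k>\tau$. Remove all deep points.
\end{itemize}
The second rule has an effect only at step $\tau+1$, after which all components have length at most $2^{\tau+2}$. Let $\Xi$ consist of $\Xi_0$ and all the cuts, and let $n=\#\Xi$.

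\begin{lemma}\label{l.blocks}
For every outcome the following hold.

(i) $n\le N_{\kappa\lambda}(z)+10N_{\kappa\lambda}(y)$ for all $y\in I_\tau$.

(ii) If $J\subset O_k$, $|J|\le6\cdot2^k$ and $y\in I_k$, then $B_J^*(y)\le\lambda$.
\end{lemma}

\begin{proof}
(i) If $c$ is cut at step $k$, then $y\in I_k$ and $|J(c)||I_k|\le20K$. Lemma~\ref{l.stable} therefore gives $B^*_{J(c)}(y)>\kappa\lambda$.

We claim that each $\xi$ lies in $J(c)$ for at most ten cuts $c$. Among the cuts $c\ge\xi$ with $\xi\in J(c)$, let $c'$ be one made at the earliest step, say step $k$. Those made at step $k$ lie in $[\xi,\xi+5\cdot2^k)$. One made later satisfies $[\xi,c]\subset J(c)\subset O_k$, hence $c<c'$. So all of them lie in $2^k\Z\cap[\xi,\xi+5\cdot2^k)$, a set of five points. The cuts $c\le\xi$ are counted in the same way, and the claim follows.

Any finite subfamily of the $J(c)$ thus splits into ten families of disjoint intervals, by greedy coloring in the order of left endpoints. Each of the ten has at most $N_{\kappa\lambda}(y)$ members. Now add \eqref{e.n0}.

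(ii) Suppose first that $k\le\tau$. If $|J|\le6$, use \eqref{e.initial}. Otherwise $3\cdot2^j<|J|\le6\cdot2^j$ for some $1\le j\le k$, and there is $c\in2^j\Z$ with $(c-2^j,c+2^j)\subset J$. This point is deep at step $j$, and $J\subset J(c)$. It was not removed, since $c\in O_k$. Hence $B_J^*\le\lambda$ on $I_j\supset I_k$.

If $k>\tau$, then $|J|\le2^{\tau+2}$, $J\subset O_\tau$ and $y\in I_\tau$, so the previous case applies with $\tau$ in place of $k$.
\end{proof}

By (i) and Lemma~\ref{l.apriori}, $n$ is bounded uniformly over all outcomes. Hence each $O_k$ has boundedly many components and takes only countably many values. For each outcome the sequence $O_k$ is eventually equal to a set $O$. We call the components $\omega_1<\omega_2<\cdots$ of $O$ \emph{blocks}. If $n\ge1$ there are at most $2n$ of them. Letting $k\to\infty$ in (ii), we obtain
\begin{equation}\label{e.light}
B^*_{\omega_i}(X)\le\lambda\qquad\text{for every block }\omega_i .
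\end{equation}

\section{Estimates for sums of blocks}\label{s.orth}

Let $b_i=B_{\omega_i}(X)$, and let $b_i=0$ for those $i\in\Z$ that do not index a block. When $n=0$ there is at most one block, and we set all $b_i=0$ instead. By \eqref{e.light},
\begin{equation}\label{e.diag}
\sum_i|b_i|^2\le2n\lambda^2 .
\end{equation}
The main estimate of this section says that nonadjacent blocks are nearly orthogonal.

\begin{proposition}\label{p.orth}
For all integers $d\ge2$ and $m\ge1$,
\[
\Big|\E\sum_ib_{i+d}\overline{b_i}\Big|\lesssim_m d\,K^{-m}\lambda^2\,\E n .
\]
\end{proposition}

\begin{proof}
Let $\Pi_k$ be the set of pairs $\pi=(\alpha,\beta)$ of components of $O_k$ such that $\beta$ is the $d$-th component to the right of $\alpha$. Let $\Pi_{-1}=\emptyset$. Define
\[
h_\pi:=B_\beta\overline{B_\alpha},\qquad H_k:=\sum_{\pi\in\Pi_k}h_\pi ,
\]
and define $H$ in the same way from $O$. We have to estimate $\E H(X)$.

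\underline{Step 1: later steps do not change low frequencies.} The function $H_k(y)$ is the integral of
\[
\overline{\widehat f_1(\xi_1)\widehat f_2(\xi_2)}\,\widehat f_1(\xi_3)\widehat f_2(\xi_4)\,e^{iy\eta},\qquad\eta=\xi_3+\xi_4-\xi_1-\xi_2,
\]
over the quadruples $\xi_1<\xi_2<\xi_3<\xi_4$ with the following property: $O_k\cap[\xi_1,\xi_4]$ has exactly $d+1$ components, the first containing $[\xi_1,\xi_2]$ and the last containing $[\xi_3,\xi_4]$. Note that
\begin{equation}\label{e.eta}
\eta>\xi_4-\xi_1 .
\end{equation}
For $k=0$ the interval $[\xi_1,\xi_4]$ contains a whole component of $O_0$, so $H_0$ has spectrum in $[1,\infty)$.

For $k\ge1$, the function $H_k-H_{k-1}$ has spectrum in $[2^k,\infty)$. Indeed, let $\xi_4-\xi_1<2^k$. If step $k$ removes no point of $[\xi_1,\xi_4]$, the quadruple contributes equally to $H_k$ and $H_{k-1}$. If it removes one, that point is deep, so $[\xi_1,\xi_4]\subset O_{k-1}$. The removed part of $[\xi_1,\xi_4]$ is then a single point or an interval, and $O_k\cap[\xi_1,\xi_4]$ has at most two components. Since $d+1\ge3$, the quadruple contributes to neither function.

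Fix $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$. Let $\psi(\eta)=\chi(\eta)-\chi(2\eta)$, and let $\Delta_k$ be the Fourier multiplier with symbol $\psi(2^{-k}\eta)$. By the above, the multiplier $\chi$ annihilates $H$, and $\Delta_kH=\Delta_kH_k$. Hence
\begin{equation}\label{e.LP}
\E H(X)=\sum_{k\ge1}\E(\Delta_kH_k)(X)=\sum_{k\ge1}\sum_\pi\int g_{\pi,k}\,\Delta_kh_\pi\,dy ,
\end{equation}
where $\pi$ runs over the countably many possible pairs and
\[
g_{\pi,k}(y):=\E\big[1_{\pi\in\Pi_k}\,\rho_k(y)\big]
\]
is the density of the measure $A\mapsto\mathbb P(\pi\in\Pi_k,\ X\in A)$. Only finitely many $k$ contribute to \eqref{e.LP}, because all spectra lie in a fixed compact set.

\underline{Step 2: integration by parts.} Write $\psi(\eta)=(i\eta)^m\widetilde\psi(\eta)$ with $\widetilde\psi\in C_c^\infty(-1,1)$, and define $\widetilde\Delta_k$ from $\widetilde\psi$ as before. Then
\[
\int g_{\pi,k}\,\Delta_kh_\pi=(-1)^m2^{-km}\int g_{\pi,k}^{(m)}\,\widetilde\Delta_kh_\pi .
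\]
Let $\pi=(\alpha,\beta)$. Let $\alpha'$ be the part of $\alpha$ within distance $2^k$ of its right endpoint, and $\beta'$ the part of $\beta$ within distance $2^k$ of its left endpoint. By \eqref{e.eta}, $\widetilde\Delta_kh_\pi=\widetilde\Delta_k(B_{\beta'}\overline{B_{\alpha'}})$.

If $g_{\pi,k}^{(m)}(y)\ne0$, then there is an outcome for which $\pi\in\Pi_k$ and $y\in I_k$. Lemma~\ref{l.blocks}(ii) and Lemma~\ref{l.stable} then give
\[
|B_{\alpha'}(y+u)B_{\beta'}(y+u)|\le\lambda^2(1+2^k|u|)^4\qquad\text{for all }u\in\R .
\]
The kernel of $\widetilde\Delta_k$ is an $L^1$-normalized Schwartz function at scale $2^{-k}$, so $|\widetilde\Delta_kh_\pi(y)|\lesssim\lambda^2$ at such $y$. Therefore
\begin{equation}\label{e.parts}
|\E H(X)|\lesssim\lambda^2\sum_{k\ge1}2^{-km}\sum_\pi\|g_{\pi,k}^{(m)}\|_1 .
\end{equation}

\underline{Step 3: summation over scales.} Write $1_{\pi\in\Pi_k}$ as a telescoping sum, and condition its $j$-th term on $\F_j$. This gives
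\[
g_{\pi,k}=\sum_{j=0}^k\E\big[(1_{\pi\in\Pi_j}-1_{\pi\in\Pi_{j-1}})\,\rho_j\big].
\]
Let $e_j$ be the cardinality of the symmetric difference of $\Pi_j$ and $\Pi_{j-1}$. By \eqref{e.rhok} and \eqref{e.parts},
\[
|\E H(X)|\lesssim\lambda^2K^{-m}\sum_{k\ge1}\sum_{j=0}^k2^{(j-k)m}\,\E e_j\lesssim\lambda^2K^{-m}\,\E\sum_{j\ge0}e_j .
\]
It remains to check that $\sum_je_j\lesssim dn$. If $n=0$, all $\Pi_j$ are empty. Otherwise $e_0\le n$, and we pass from $O_0$ to $O$ by at most $n$ cuts and at most $n+1$ removals of the deep part of a single component. Performed one at a time, each of these operations replaces one component by at most two, and so creates or destroys $O(d)$ pairs.
\end{proof}

Inequality \eqref{e.eta} is where the form of the phase $\xi_1+\xi_2$ matters. It has no analogue for $\xi_1-\xi_2$, in agreement with the counterexample of \cite{mtt2003}.

\begin{corollary}\label{c.RM}
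Let $R\ge2$ be a power of $2$, and suppose that $K^m\ge R^4$. Let $Z$ be the maximum of $\sum_\Gamma|\sum_{i\in\Gamma}b_i|^2$ over all families of disjoint intervals $\Gamma\subset\Z$ having at most $R^2$ elements each. Then
\[
\E Z\lesssim_m(\log R)^2\lambda^2\,\E n .
\]
\end{corollary}

\begin{proof}
For $1\le L\le R^2$ let
\[
W_L:=\frac1L\sum_{i\in\Z}|b_{i+1}+\dots+b_{i+L}|^2=\sum_{|d|<L}\Big(1-\frac{|d|}L\Big)\sum_ib_{i+d}\overline{b_i}.
\]
Use \eqref{e.diag} and Cauchy--Schwarz for $|d|\le1$, and Proposition~\ref{p.orth} for the other terms. Since $L^2K^{-m}\le1$, we get $\E W_L\lesssim\lambda^2\E n$.

Now write $R^2=2^\ell$ and fix $a\in\{1,\dots,2^\ell\}$. Each $\Gamma$ is a disjoint union of at most $2(\ell+1)$ integer intervals of the form $(a+2^ju,\ a+2^j(u+1)]$, with $0\le j\le\ell$ and $u\in\Z$. By Cauchy--Schwarz,
\[
Z\le2(\ell+1)\sum_{j=0}^\ell\sum_{u\in\Z}\Big|\sum_{i=1}^{2^j}b_{a+2^ju+i}\Big|^2 .
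\]
Averaging over $a$ gives $Z\le2(\ell+1)\sum_{j=0}^\ell W_{2^j}$, and we take expectations.
\end{proof}

\section{Proof of Theorem~\ref{t.sewing}}\label{s.proof}

\subsection{A good-$\lambda$ inequality}

\begin{proposition}\label{p.good}
Let $1<s<2$ and $0<\epsilon<1$. If $R$ is a power of $2$ that is sufficiently large in terms of $\epsilon$, then for all $t>0$
\[
\big|\{t/2<F\le t,\ G\le R^{-7}t\}\big|\lesssim R^{s-2+\epsilon}\int_{\{F>R^{1-s-\epsilon}t\}}\min(F/t,1)\,dx .
\]
\end{proposition}

\begin{proof}
Let $A$ be the set on the left. The set $\Omega=\{F>R^{1-s-\epsilon}t\}$ is open, it is bounded by Lemma~\ref{l.apriori}, and it contains $A$ when $R$ is large. Cover $\Omega$ by the maximal dyadic intervals $I$ with $3I\subset\Omega$. For each of them there is a point $z\in7I\setminus\Omega$. The intervals $2I$ have bounded overlap, since $\dist(y,\R\setminus\Omega)$ is comparable to $|I|$ for $y\in2I$. It therefore suffices to prove
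\begin{equation}\label{e.local}
|A\cap I|\lesssim R^{s-2+\epsilon}\int_{2I}\min(F/t,1)\,dx .
\end{equation}

Let $K=R^{\epsilon/5}$ and fix an integer $m\ge20/\epsilon$, so that $K^m\ge R^4$. An increasing affine change of variable in $f_1,f_2$ induces the same change in $F,G$, so we may assume $I=[-K/2,K/2]$. The set $E=\{x\in I:F(x)\le t\}$ is compact, and we may assume it is nonempty. Run the construction of Section~\ref{s.decomp} for every $\lambda\in2^\Z$, using the same intervals $I_k$ each time. Write $n(\lambda)$ and $Z(\lambda)$ for the resulting values of $n$ and $Z$.

\underline{The total number of cuts.} Since $N_\lambda$ decreases in $\lambda$,
\begin{equation}\label{e.kappa}
\sum_{\lambda\in2^\Z}\lambda^sN_{\kappa\lambda}\le(2/\kappa)^sF\lesssim K^4F .
\end{equation}
In Lemma~\ref{l.blocks}(i) we may take either $y=X$ or $y\in E\cap I_\tau$. Also $F(z)\le\min(F(X),t)$, because $z\notin\Omega$ and $X\in2I\subset\Omega$. Hence
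\begin{equation}\label{e.total}
\sum_{\lambda\in2^\Z}\lambda^sn(\lambda)\lesssim K^4\min(F(X),t).
\end{equation}

\underline{Counting large jumps.} We claim that whenever $X\in E$,
\begin{equation}\label{e.jumps}
N_{R\lambda}(X)\le\frac{n(\lambda)}{R^2}+\frac{4N_{\kappa\lambda}(z)}R+M_{\lambda/R^2}(X)+\frac{4Z(\lambda)}{(R\lambda)^2}.
\end{equation}
In this case $\tau=\infty$, so the components of $\R\setminus\Xi$ are the blocks and the short gaps. By \eqref{e.initial} and \eqref{e.light}, $|B_J(X)|\le\lambda$ for every interval $J$ disjoint from $\Xi$.

Take disjoint intervals $J$ with $|B_J(X)|>R\lambda$. Discard those which contain more than $R^2$ points of $\Xi$, those which contain more than $R/4$ points of $\Xi_0$, and those with $D_J(X)>\lambda/R^2$. The first three terms of \eqref{e.jumps} bound the number discarded.

For a remaining $J$, apply \eqref{e.chen} once at each point of $\Xi\cap J$. This shows that $B_J(X)$ is within $\lambda$ of the sum of $B_{J'}(X)$ over the components $J'$ of $J\setminus\Xi$. The first and last components contribute at most $2\lambda$. Among the others, the short gaps contribute at most $R\lambda/4$, and the rest are blocks $\omega_i$ whose indices form an interval $\Gamma_J$ with at most $R^2$ elements. For $R\ge12$ it follows that
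\[
\Big|\sum_{i\in\Gamma_J}b_i\Big|\ge R\lambda-3\lambda-\frac{R\lambda}4\ge\frac{R\lambda}2 .
\]
The $\Gamma_J$ are disjoint, so at most $4Z(\lambda)/(R\lambda)^2$ intervals remain. This proves \eqref{e.jumps}.

\underline{Summation in $\lambda$.} Multiply \eqref{e.jumps} by $(R\lambda)^s$ and sum over $\lambda\in2^\Z$. By \eqref{e.kappa}, for $X\in E$ we obtain
\begin{equation}\label{e.pointwise}
F(X)\le CK^4R^{s-1}F(z)+R^{3s}G(X)+Y,
\end{equation}
where
\[
Y:=R^{s-2}\sum_{\lambda\in2^\Z}\lambda^s\big(n(\lambda)+4\lambda^{-2}Z(\lambda)\big).
\]
Corollary~\ref{c.RM} and \eqref{e.total} give
\[
\E Y\lesssim R^{s-2}(\log R)^2K^4\,\E\min(F(X),t)\lesssim R^{s-2+\epsilon}\,\E\min(F(X),t).
\]
If $X\in A\cap I$, then $X\in E$, and the first two terms on the right of \eqref{e.pointwise} are at most $CR^{-\epsilon/5}t$ and $t/R$. As $F(X)>t/2$, this forces $Y>t/4$ when $R$ is large. By Markov's inequality,
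\[
\mathbb P(X\in A\cap I)\lesssim R^{s-2+\epsilon}\,\E\min(F(X)/t,1).
\]
By \eqref{e.rho}, the density of $X$ is at least $1/(2K)$ on $I$ and at most $K^{-1}1_{2I}$ everywhere. So \eqref{e.local} follows.
\end{proof}

\subsection{Completion of the proof}
Let $q=p/s$. The hypothesis $1/p+1/s>1$ reads $(s-1)q<1$. Together with $s<2$, it gives $s-2+(s-1)(q-1)_+<0$. Fix $0<\epsilon<1$ so small that
\[
\gamma:=s-2+\epsilon+(s-1+\epsilon)(q-1)_+<0 .
\]
Add $|\{G>R^{-7}t\}|$ to both sides of Proposition~\ref{p.good}, multiply by $t^{q-1}$, and integrate over $t>0$. With the substitution $t=uF(x)$ in the last term, we obtain
\begin{align*}
\int F^q&\lesssim R^{7q}\int G^q+R^{s-2+\epsilon}\Big(\int_0^{R^{s-1+\epsilon}}u^{q-1}\min(1/u,1)\,du\Big)\int F^q\\
&\lesssim R^{7q}\int G^q+R^\gamma\log R\int F^q .
\end{align*}
Since $1/p+1/s<2$, Lemma~\ref{l.apriori} shows that $\int F^q$ is finite. Taking $R$ large, depending only on $p$ and $s$, we absorb the last term into the left side. This proves Theorem~\ref{t.sewing}, and with it Theorem~\ref{t.main}. \qed

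\appendix

\section{Failure of the $L^\infty$ endpoint}\label{s.endpoint}

\begin{proposition}
For $0<r,p<\infty$, the operator $T_r$ is bounded neither from $L^\infty\times L^p$ nor from $L^p\times L^\infty$ to $L^p$, even on Schwartz functions.
\end{proposition}

\begin{proof}
Take a nonzero odd $\widehat\phi\in C_c^\infty(\R)$, supported in $\{1/2\le|\xi|\le1\}$ and nonnegative for $\xi>0$. Then $\phi$ is odd, so $|\phi(x)|\lesssim\min(|x|,|x|^{-1})$. Hence $f(x)=\sum_{k=0}^{L-1}\phi(2^{-k}x)$ is bounded uniformly in $L$. For $|x|\le1$, however,
\[
|S_{(-1,0)}f(x)|=|S_{(0,1)}f(x)|\ge\sum_{k=0}^{L-1}\int_0^1\widehat\phi(\xi)\cos(2^{-k}x\xi)\,d\xi\gtrsim L .
\]
Fix $g$ with $\widehat g\in C_c^\infty(2,3)$ and $g(0)\ne0$. For $(f_1,f_2)=(f,g)$ we have $B_{(0,3)}=S_{(0,1)}f\cdot S_{(2,3)}g$. For $(f_1,f_2)=(g(-\,\cdot),f)$ we have $B_{(-3,0)}=S_{(-3,-2)}f_1\cdot S_{(-1,0)}f$. In both cases $T_r(f_1,f_2)\gtrsim L$ on a fixed neighborhood of $0$, while the norms of the inputs stay bounded as $L\to\infty$.
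\end{proof}

\end{document}
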